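\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\alg}{\mathcal{A}}
\newcommand{\mech}{\mathcal{M}}
\newcommand{\vals}{\mathbf{v}}
\newcommand{\decls}{\mathbf{d}}
\newcommand{\dmi}{\mathbf{d}_{-i}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Rev}{\mathrm{Rev}}

\title{Price of Anarchy for Greedy Auctions via Profit Targets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A greedy $c$-approximation algorithm with first-price payments has Bayesian price of anarchy at most $c/(1-e^{-c})$. We give a short, self-contained proof of this theorem for all monotone strongly loser-independent allocation rules, the full class treated by Lucier and Borodin. The proof considers only one kind of deviation, in which an agent subtracts a constant from her value for every set, and it also yields a new bound for correlated types.
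\end{abstract}

\section{Introduction}

Greedy algorithms are a natural way to choose the winners of a combinatorial auction, but they do not in general give bidders a reason to be truthful. One can run them anyway and ask how much welfare survives at equilibrium. Lucier and Borodin \cite{LB} showed that almost all of it does. If the algorithm is a $c$-approximation and winners pay their bids, then every Bayes-Nash equilibrium is a $\frac{c}{1-e^{-c}}$-approximation. This form of the constant was first obtained by Syrgkanis and Tardos \cite{ST}.

The existing proofs have an agent deviate to a bid on the particular set she receives in an optimal allocation. That choice accounts for much of their apparatus. The price of the set must be described by a critical value. Critical values must be related to the bids actually placed, which are not single-minded. And since the agent does not know which set is hers, a general smoothness argument has her guess it by sampling her opponents' types.

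In our proof the agent does not choose a set. She names a \emph{profit target} $t$ and bids her value minus $t$ on everything. Whichever of these bids succeeds, she earns $t$. Her situation is then summarized by one number, the highest target that would have succeeded.

Section~\ref{sec:prelim} fixes the model. Section~\ref{sec:sli} proves the one fact that we need about the allocation rule. Section~\ref{sec:first} treats first-price mechanisms and Section~\ref{sec:crit} critical-price mechanisms. Section~\ref{sec:concl} states an open problem.

\subsection{Our Results}

Our main contribution is a proof of the following statement, which is Theorem~4.4 of \cite{LB}.

\medskip
\noindent\textbf{Theorem (informal):} With independent types, the first-price auction for any $c$-approximate monotone strongly loser-independent rule has Bayesian price of anarchy at most $c/(1-e^{-c})$.
\medskip

The whole proof consists of Lemmas~\ref{lem:lower} and~\ref{lem:losing}, the two observations that open Section~\ref{sec:first}, and one integral. It fits on about a page and imports no result. It uses no critical values, no single-minded or randomized deviations, no lemma on overbidding, and no smoothness extension theorem. The bounds of \cite{LB} for pure and coarse correlated equilibria follow immediately.

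A profit target does not refer to the other agents' types, so it remains useful when types are correlated. Let $k$ be the largest number of agents that can be served at once.

\medskip
\noindent\textbf{Theorem (informal):} With arbitrarily correlated types, the same auction has Bayesian price of anarchy at most $2\max\{c,\ln 2k\}$. If $c>\ln k$, it is also at most $c/(1-ke^{-c})$.
\medskip

For correlated types, Lucier and Borodin proved a bound of $4c$ for non-adaptive greedy rules. They asked whether it can be improved, and whether it extends to adaptive or strongly loser-independent rules. The theorem above answers both questions affirmatively when $c\ge\ln 2k$. It does not subsume their bound when $k$ is much larger.

\subsection{Related Work}

Strong loser-independence, which builds on a notion of Chekuri and Gamzu \cite{CG}, is taken from \cite{LB}. So are three ideas in our proof. Lowering bids one set at a time (Lemma~\ref{lem:lower}) comes from their analysis of overbidding. Applying the approximation guarantee to a profile with raised losing bids (Lemma~\ref{lem:losing}) comes from their lemma on critical values; we state the conclusion for arbitrary losing declarations, which is what lets us dispense with critical values. They also compare a fixed type profile with an independent draw of the equilibrium bids. The remaining steps of their proof are a no-overbidding lemma, a logarithmic bound on expected critical values, an optimization that linearizes this bound, and an aggregation lemma.

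Syrgkanis \cite{Syr} gave a simpler analysis by smoothness, with the weaker bounds $2c$ and $\frac{e}{e-1}c$. The simplest earlier proof that we know of the full bound is that of Syrgkanis and Tardos \cite[Corollary~A.17]{ST}. It takes the critical-value lemma from \cite{LB}, derives a smoothness inequality from a randomized bid on the optimal set, and then applies a Bayesian extension theorem based on sampled types. Hartline, Hoy and Taggart \cite{HHT14,HHT23} split such arguments into \emph{value covering} and \emph{revenue covering}, and obtain the first from a tail bound on thresholds in place of a randomized bid. Their framework, recently surveyed by Hartline \cite{Har}, concerns single-parameter agents, and its product form gives $\frac{e}{e-1}c$ for greedy rules.

Our argument has the same two parts, and its integral is not new. After a change of variable it is the calculation that appears in \cite{LB,ST,HHT14}, and for $c=1$ it also appears in regret-minimizing monopoly pricing \cite{BS}. The simplification lies in the choice of deviation, which reduces a multi-parameter agent directly to this scalar calculation.

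Profit-target bids are classical: they are the ``truthful'' strategies of Bernheim and Whinston \cite{BW}; see also Milgrom \cite{Mil}. We are not aware of an earlier use of them to bound the price of anarchy of greedy auctions. The principle that deviations depending only on one's own type can handle correlation is due to Lucier and Paes Leme \cite{LPL}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Feasible Allocation Problems}

There are $n$ agents and a finite set $M$ of objects. A \emph{valuation} is a function $v:2^M\to\mathbb{R}$ with $v(\emptyset)=0$ and $v(S)\le v(T)$ whenever $S\subseteq T$. Inequalities and maxima of valuations are pointwise, and $z^+=\max\{z,0\}$. An arbitrary nonempty family of allocations $\mathbf{x}=(x_1,\dots,x_n)$, with $x_i\subseteq M$, is designated \emph{feasible}. For a profile $\vals$ of valuations, $\OPT(\vals)$ is the maximum of $\sum_i v_i(x_i)$ over feasible $\mathbf{x}$.

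An \emph{allocation rule} $\alg$ maps each profile $\decls$ of declared valuations to a feasible allocation $\alg(\decls)$. When $\dmi$ is understood, we say that $d_i$ is \emph{awarded} the set $\alg_i(d_i,\dmi)$. Write
\[ \Rev(\decls)=\sum_i d_i(\alg_i(\decls)). \]
The rule is \emph{$c$-approximate}, where $c\ge1$, if $\OPT(\decls)\le c\,\Rev(\decls)$ for every $\decls$.

\subsection{Mechanisms and Equilibria}

The \emph{first-price mechanism} $\mech_1(\alg)$ allocates $\alg(\decls)$ and charges agent $i$ the amount $d_i(\alg_i(\decls))$, so its revenue is $\Rev(\decls)$. If the agent's true valuation, or \emph{type}, is $v_i$, then her utility $u_i(\decls)$ is $v_i(\alg_i(\decls))$ minus her payment. The \emph{welfare} $\sum_i v_i(\alg_i(\decls))$ equals total utility plus revenue.

Types are drawn from a known distribution, independently across agents except in Section~\ref{sec:corr}. A strategy maps an agent's type to a privately randomized declaration. Rules and strategies are assumed measurable. Strategies form a \emph{Bayes-Nash equilibrium} if no type of any agent can increase her expected utility by declaring something else. We write $U_i(v_i)$ for the equilibrium expected utility of agent $i$ given type $v_i$. The \emph{Bayesian price of anarchy} is the supremum, over distributions and equilibria, of $\E[\OPT(\vals)]$ divided by the expected welfare.

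For a fixed type profile, a \emph{coarse correlated equilibrium} is a joint distribution of $\decls$ under which no agent gains by switching to a fixed declaration. If that distribution is a point mass, it is a \emph{pure Nash equilibrium}.

\section{Strong Loser-Independence}\label{sec:sli}

The following are the hypotheses of \cite{LB}, with the second written in contrapositive form.

\begin{defn}
A rule $\alg$ is \emph{monotone strongly loser-independent} if it has these two properties.
\begin{itemize}
\item[(M)] If $d_i'$ differs from $d_i$ only by a larger value on the set $\alg_i(\decls)$, then $\alg_i(d_i',\dmi)=\alg_i(\decls)$.
\item[(L)] If, for every $i$, the declarations $d_i$ and $d_i'$ agree on both of the sets $\alg_i(\decls)$ and $\alg_i(d_i',\dmi)$, then $\alg(\decls')=\alg(\decls)$.
\end{itemize}
\end{defn}

From now on $\alg$ is a $c$-approximate rule of this kind.

\begin{lem}\label{lem:lower}
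Fix $i$ and $\dmi$, and let $g\le f$ be declarations for agent $i$. If $f$ is awarded $T$ and $g(T)=f(T)$, then $g$ is awarded $T$.
\end{lem}

\begin{proof}
Lower $f$ to $g$ one set at a time, taking smaller sets first so that every intermediate function is a valuation. The value of $T$ never changes. Suppose that some step changes the award from $T$ to $T'\ne T$. By (L), the set lowered in that step is $T'$. Undoing the step thus raises the value of the awarded set, so by (M) the award before the step was also $T'$, a contradiction.
\end{proof}

Call a declaration $\ell_i$ \emph{losing} against $\dmi$ if it gives value zero to the set it is awarded. In other words, it pays nothing in the first-price mechanism.

\begin{lem}\label{lem:losing}
If $\ell_i$ is losing against $\dmi$ for every $i$, then $\OPT(\ell_1,\dots,\ell_n)\le c\,\Rev(\decls)$.
\end{lem}

\begin{proof}
Let $f_i=\max\{d_i,\ell_i\}$ and $T_i=\alg_i(f_i,\dmi)$. If $\ell_i(T_i)>d_i(T_i)$, then by Lemma~\ref{lem:lower} the declaration $\ell_i$ is awarded $T_i$ at a positive value, which is impossible. So $f_i(T_i)=d_i(T_i)$, and Lemma~\ref{lem:lower} gives $\alg_i(\decls)=T_i$. Property (L) now yields $\alg(\mathbf{f})=\alg(\decls)$. Hence
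\[ \OPT(\ell_1,\dots,\ell_n)\le\OPT(\mathbf{f})\le c\sum_i f_i(T_i)=c\,\Rev(\decls). \qedhere \]
\end{proof}

\subsection{Greedy Allocation Rules}

Greedy rules satisfy (M) and (L) \cite[Lemma~3.2]{LB}. To avoid relying on this, we check the two lemmas for greedy rules directly. The proof of the main theorem does not need this subsection.

In each round, a \emph{greedy rule} selects an unserved agent $i$ and a set $S$ that keep the partial allocation extendable to a feasible one. It takes the pair of highest priority $r(i,S,d_i(S))$, breaking ties by a fixed order. The function $r$ is nondecreasing in its last argument and may depend on the bids selected earlier. Consequently, lowering bids that are not selected in the first $j$ rounds leaves those rounds unchanged. Lemma~\ref{lem:lower} follows at once.

For Lemma~\ref{lem:losing}, run the rule on $\mathbf{f}$. If it ever selects a bid with $f_i(S)>d_i(S)$, consider the first such round. Lowering $\mathbf{f}$ to $(\ell_i,\dmi)$ changes no bid selected up to and including that round, so $\ell_i$ is awarded $S$ at a positive value, which is impossible. Thus $\mathbf{f}$ and $\decls$ agree on all selected bids, $\alg(\mathbf{f})=\alg(\decls)$, and the displayed inequality applies.

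\section{First-Price Mechanisms}\label{sec:first}

For a type $v_i$ and a \emph{profit target} $t\ge0$, define the declaration $v_i^t(S)=(v_i(S)-t)^+$, and let
\[ \tau_i=\tau_i(v_i,\dmi)=\inf\{t\ge0:\ v_i^t\text{ is losing against }\dmi\}. \]
This is finite, since $v_i^t$ vanishes for large $t$.\footnote{By Lemma~\ref{lem:lower}, any target above a losing target is losing. The infimum may therefore be taken over rational $t$, so $\tau_i$ is measurable.} We make two observations, valid for all $\vals$ and $\decls$.

First, if $v_i^t$ is awarded $T$, then the agent's utility is $\min\{v_i(T),t\}$. This is nonnegative, and it equals $t$ unless $v_i^t$ is losing. So
\begin{equation}\label{eq:util}
u_i(v_i^t,\dmi)\ \ge\ t\cdot\ind[\tau_i>t].
\end{equation}
Second, apply Lemma~\ref{lem:losing} to losing declarations $v_i^{t_i}$ and let each $t_i$ tend to $\tau_i$. For every feasible allocation $\mathbf{y}$, this gives
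\begin{equation}\label{eq:rev}
\sum_i\bigl(v_i(y_i)-\tau_i\bigr)^+\ \le\ c\,\Rev(\decls).
\end{equation}

\subsection{Pure Nash Equilibria}

\begin{thm}
Every pure Nash equilibrium of $\mech_1(\alg)$ has welfare at least $\OPT(\vals)/c$.
\end{thm}

\begin{proof}
At an equilibrium $\decls$, inequality \eqref{eq:util} implies $u_i(\decls)\ge\tau_i\ge 0$. By \eqref{eq:rev} with $\mathbf{y}$ optimal, $\OPT(\vals)\le c\,\Rev(\decls)+\sum_i u_i(\decls)$, which is at most $c$ times the welfare.
\end{proof}

\subsection{Bayes-Nash Equilibria}

\begin{thm}\label{thm:main}
Let $\alg$ be a $c$-approximate monotone strongly loser-independent rule. With independent types, the Bayesian price of anarchy of $\mech_1(\alg)$ is at most $\frac{c}{1-e^{-c}}$.
\end{thm}

\begin{proof}
Let $\decls$ be the random declaration profile of an equilibrium. Separately, fix a type profile $\vals$ in the support of the type distribution. Let $\mathbf{y}$ be optimal for $\vals$, and put $w_i=v_i(y_i)$. Only $\decls$ is random in what follows.

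By independence, every type of agent $i$ faces the same distribution of $\dmi$. The equilibrium condition and \eqref{eq:util} therefore give $U_i(v_i)\ge t\Pr[\tau_i>t]$ for all $t\ge0$. Hence
\[
\E\bigl[(w_i-\tau_i)^+\bigr]=\int_0^{w_i}\Pr[\tau_i\le t]\,dt
\ \ge\ \int_{e^{-c}w_i}^{w_i}\Bigl(1-\frac{U_i(v_i)}{t}\Bigr)dt
=(1-e^{-c})\,w_i-c\,U_i(v_i).
\]
(If $w_i=0$, the inequality between the two ends just says $U_i(v_i)\ge0$.) Summing over $i$ and using \eqref{eq:rev},
\begin{equation}\label{eq:main}
(1-e^{-c})\,\OPT(\vals)\ \le\ c\,\Bigl(\E[\Rev(\decls)]+\sum_i U_i(v_i)\Bigr).
\end{equation}
Now average over $\vals$. The term in parentheses becomes expected revenue plus expected utility, which is the expected welfare.
\end{proof}

\begin{cor}
The same bound holds for coarse correlated equilibria.
\end{cor}

\begin{proof}
The derivation of \eqref{eq:main} uses only that no agent gains by switching to a fixed declaration $v_i^t$. It allows any joint distribution of $\decls$.
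\end{proof}

\subsection{Correlated Types}\label{sec:corr}

The deviations above do not depend on the other agents' types. Only the limits of integration do, through $w_i$. For correlated types we replace $w_i$ in those limits by a quantity that the agent knows. Let $k$ be the maximum number of agents who receive nonempty sets in a feasible allocation.

\begin{thm}\label{thm:corr}
Let $\lambda\ge c$ satisfy $ke^{-\lambda}<1$. With arbitrarily correlated types, the Bayesian price of anarchy of $\mech_1(\alg)$ is at most $\frac{\lambda}{1-ke^{-\lambda}}$.
\end{thm}

\begin{proof}
This time let $(\vals,\decls)$ be the jointly distributed types and declarations of an equilibrium. Define $\mathbf{y}$ and $w_i$ from $\vals$ as before. Let $V_i$ be the maximum of $v_i(x_i)$ over feasible $\mathbf{x}$. It depends only on $v_i$, and $w_i\le V_i\le\OPT(\vals)$. Put
\[ I_i=\int_{e^{-\lambda}V_i}^{V_i}\ind[\tau_i>t]\,dt. \]
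Then $\min\{w_i,\tau_i\}\le e^{-\lambda}V_i+I_i$, and so
\[ w_i=(w_i-\tau_i)^++\min\{w_i,\tau_i\}\ \le\ (w_i-\tau_i)^++e^{-\lambda}\OPT(\vals)+I_i. \]
Sum this over the at most $k$ agents with $y_i\ne\emptyset$ and use \eqref{eq:rev} to get
\[ (1-ke^{-\lambda})\,\OPT(\vals)\ \le\ c\,\Rev(\decls)+\sum_i I_i. \]
The equilibrium condition and \eqref{eq:util} give $U_i(v_i)\ge t\Pr[\tau_i>t\mid v_i]$, whence $\E[I_i\mid v_i]\le\lambda\,U_i(v_i)$. Since $c\le\lambda$, the expectation of the right-hand side is at most $\lambda$ times the expected welfare.
\end{proof}

The choices $\lambda=\max\{c,\ln 2k\}$ and $\lambda=c$ give the bounds stated in the introduction. For example, a combinatorial auction of $m$ objects has $k\le m$. For a greedy $\sqrt{2m}$-approximation, such as the rule of Lehmann, O'Callaghan and Shoham \cite{LOS} in the form considered in \cite{LB}, the bound for correlated types improves from $4\sqrt{2m}$ to $\sqrt{2m}+o(1)$.

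\section{Critical-Price Mechanisms}\label{sec:crit}

For completeness we derive the companion bound of \cite{LB} for critical prices. The argument is theirs, with Lemma~\ref{lem:losing} supplying the algorithmic step.

For $S\ne\emptyset$, let $s^{S,z}$ be the declaration with value $z$ on supersets of $S$ and zero elsewhere. The mechanism $\mech_2(\alg)$ charges nothing for the empty set. For any other set $S$ it charges
\[ \theta_i(S,\dmi)=\inf\{z\ge0:\ s^{S,z}\text{ is awarded }S\}. \]
By Lemma~\ref{lem:lower}, a payment never exceeds the corresponding bid. In this section only, we assume that $s^{S,z}$ with $z>0$ is never awarded a proper superset of $S$, a convention implicit in the analysis of \cite{LB}. Thus $s^{S,z}$ is either awarded $S$ or losing.

\begin{thm}
With independent types, every Bayes-Nash equilibrium of $\mech_2(\alg)$ in which agents declare $d_i\le v_i$ has expected welfare at least $\E[\OPT(\vals)]/(c+1)$.
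\end{thm}

\begin{proof}
Take $\decls$, $\vals$, $\mathbf{y}$ and $w_i$ as in Theorem~\ref{thm:main}, and let $p_i=\min\{w_i,\theta_i(y_i,\dmi)\}$. The zero declaration is losing, and so is $s^{y_i,z}$ for $z<p_i$. Lemma~\ref{lem:losing} therefore gives $\sum_i p_i\le c\,\Rev(\decls)$.

We claim that $U_i(v_i)\ge w_i-\E[p_i]$. If $w_i=0$, the zero declaration shows this. Otherwise consider the deviation $s^{y_i,w_i}\le v_i$, whose utility is nonnegative. If it is awarded $y_i$, its utility is $w_i-p_i$. If it is losing, then by Lemma~\ref{lem:lower} no smaller bid $s^{y_i,z}$ is awarded $y_i$, so $w_i-p_i=0$. This proves the claim.

Summing over $i$ gives $\OPT(\vals)\le\sum_iU_i(v_i)+c\,\E[\Rev(\decls)]$. Average over $\vals$. Expected total utility is at most the expected welfare. So is $\E[\Rev(\decls)]$, because agents do not overbid.
\end{proof}

\section{Conclusion and open problems}\label{sec:concl}

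The first-price bound follows from two facts about profit targets. A target that succeeds pays the agent exactly what she asked for, and declarations that fail are together worth at most $c$ times the revenue. Independence is needed only to match the range of targets to the agent's share of the optimum. Without it, our analysis pays an additive term of order $\ln k$. Is that term necessary for adaptive greedy rules, or is their price of anarchy $O(c)$ under every type distribution?

\end{document}
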